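\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Parabolic subalgebras with Richardson elements of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A parabolic subalgebra of a complex simple Lie algebra $\g$ is called $k$-nice if it has a Richardson element in the part $\g_1\oplus\dots\oplus\g_k$ of the associated grading. Baur and Wallach classified these subalgebras for $k=1$. This paper classifies them for every $k$, in all types other than $\mathrm E_7$ and $\mathrm E_8$. In the classical types the answer is a condition on sums of $k$ consecutive block lengths. We also show that Jacobson--Morozov parabolic subalgebras are $2$-nice in every type.

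\section*{Introduction}
Let $\g$ be a simple Lie algebra over $\CC$. A parabolic subalgebra $\p$ comes with a grading $\g=\sum_j\g_j$ in which $\p=\sum_{j\ge0}\g_j$ and $\g_1$ generates the nilradical $\n=\sum_{j>0}\g_j$. An element $x\in\n$ is a Richardson element if $[\p,x]=\n$. By \cite{Ri} these elements form a dense open orbit of the parabolic group $P$ in $\n$. We call $\p$ \emph{$k$-nice} if
\[
\n_k=\g_1\oplus\dots\oplus\g_k
\]
contains a Richardson element. The least such $k\ge1$ is the \emph{depth} of $\p$. Our aim is to compute the depth. Section 1 states the answer, Sections 2 and 3 develop the tools, Section 4 gives the proofs, and Section 5 contains examples.

The parabolic subalgebras of depth one are the nice parabolic subalgebras, classified by Baur and Wallach \cite{BW}. They also appear in the classification of good gradings by Elashvili and Kac \cite{EK}. Baur and Goodwin \cite{BG} showed that the list is the same in good characteristic.

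For the other parabolic subalgebras of the classical Lie algebras, explicit Richardson elements are constructed in \cite{BHRR}, \cite{Ba} and \cite{BG}. The result closest to ours is in Baur's paper \cite{Ba}. She finds the degrees needed for her normal form, in type A and for the parabolic subalgebras of types B, C, D that she calls simple. This bounds the depth from above, but the bound can be arbitrarily large when the depth is $2$ (Example~\ref{ex:A}). As far as we know, the depth had not been determined even in type A. We determine it for all parabolic subalgebras in the classical types and in $\mathrm G_2$, $\mathrm F_4$ and $\mathrm E_6$. The criteria of Section 2 also hold in $\mathrm E_7$ and $\mathrm E_8$, but we do not complete the classification in these two types.

In \cite{BW} the ranks of the powers of $x\in\g_1$ are computed one block at a time, which is possible because $x$ is homogeneous. We work instead with the sum of the $q$ largest Jordan block sizes, and we construct a separate element of $\n_k$ for each $q$. The link between these sums and coverings by paths is due to Gansner \cite{Ga} and Saks \cite{Sa}. To reach the symplectic and orthogonal algebras we combine it with the link between ranks and matchings that goes back to Tutte \cite{Tu}.

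\section{Statement of the results}
Fix a Cartan subalgebra $\h$ and simple roots $\alpha_1,\alpha_2,\dots$ in the Bourbaki order. A standard parabolic subalgebra is given by a tuple $(u_1,u_2,\dots)$ of zeros and ones. Its grading is the eigenspace decomposition of $\ad H$, where $H\in\h$ and $\alpha_i(H)=u_i$. The \emph{degree} of a root $\alpha$ is $\alpha(H)$. We put $\m=\g_0$ and $\overline\n=\sum_{j<0}\g_j$.

\subsection{Results in the classical cases}
Let $\g$ be $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, with $\dim V=N$. The Levi factor $\m$ consists of $r$ diagonal blocks. We index them by
\[
I=\{-\tfrac{r-1}2,\,-\tfrac{r-3}2,\,\dots,\,\tfrac{r-1}2\}
\]
in such a way that
\[
V=\bigoplus_{i\in I}V_i,\qquad \g_j=\{x\in\g\mid xV_i\subset V_{i+j}\text{ for all }i\}.
\]
The block lengths $n_i=\dim V_i>0$ form a sequence $n$. In the symplectic and orthogonal cases the form pairs $V_i$ with $V_{-i}$, so $n$ is palindromic. In type D we follow the convention of \cite{BW}: a central pair of blocks $1,1$ is replaced by one block of length $2$. This is needed for the above description of $\g_j$.

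Fix $k\ge1$. A \emph{window} is a set $W$ of $k$ consecutive elements of $I$. It is \emph{central} if it contains one of $0,\pm\frac12$. For a sequence $a=(a_i)_{i\in I}$ of nonnegative integers, the \emph{weight} of $W$ is $a(W)=\sum_{i\in W}a_i$. We say that $a$ is \emph{$k$-unimodal} if
\[
a(W)\ge\min\{a_i,a_j\}\quad\text{whenever the window $W$ lies strictly between $i$ and $j$.}
\]
For $k=1$ this is unimodality.

\begin{thm}\label{th:A}
Let $k\ge1$. A parabolic subalgebra of $\mathfrak{sl}_N$ is $k$-nice if and only if $n$ is $k$-unimodal.
\end{thm}

\begin{thm}\label{th:C}
Let $k\ge2$. A parabolic subalgebra of $\mathfrak{sp}_N$ is $k$-nice if and only if $n$ is $k$-unimodal.
\end{thm}

The orthogonal case needs one more definition. Let $M=\max_i n_i$. If $M\not\equiv N\pmod2$ and $M$ occurs exactly twice in $n$, let $n'$ be obtained by lowering these two entries to $M-1$. Otherwise let $n'=n$.

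\begin{thm}\label{th:BD}
Let $k\ge2$. A parabolic subalgebra of $\mathfrak{so}_N$ is $k$-nice if and only if both of the following hold.
\begin{enumerate}
\item[(i)] The sequence $n'$ is $k$-unimodal.
\item[(ii)] If $W$ is a central window and $n(W)\not\equiv N\pmod 2$, then at most two blocks have length $n(W)$.
\end{enumerate}
\end{thm}

For comparison, the theorems of \cite{BW} for $k=1$ read as follows in this notation. In $\mathfrak{sp}_N$, the sequence $n$ must be unimodal and, if $r$ is odd, no odd length may occur more than twice. In $\mathfrak{so}_N$, the sequence $n'$ must be unimodal and, if $r$ is even, no odd length may occur more than twice.

\subsection{Results in the exceptional cases}

\begin{thm}\label{th:exc}
In types $\mathrm G_2$, $\mathrm F_4$ and $\mathrm E_6$ every parabolic subalgebra is $2$-nice, except for the subalgebra $(0,1,1,0)$ of $\mathrm F_4$, which has depth $3$.
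\end{thm}

Together with the known case $k=1$, this gives the depth of every parabolic subalgebra in these types.

\section{Characterizations of $k$-niceness}
In this section $\g$ is any simple Lie algebra, and $\perp$ refers to the Killing form. If $x$ is a Richardson element, its centralizer satisfies
\begin{equation}\label{eq:cent}
\g^x=[x,\g]^\perp\subset\n^\perp=\p,
\end{equation}
and hence $\dim\g^x=\dim\m$. Conversely, if $x\in\n$ and $\dim\g^x=\dim\m$, then $\dim[\p,x]\ge\dim\n$, so $x$ is a Richardson element. The next statement extends \cite[Theorem 2.1]{BW}.

\begin{thm}\label{th:inj}
The following are equivalent.
\begin{enumerate}
\item $\p$ is $k$-nice.
\item For some $x\in\n_k$, the map $\ad x$ is injective on $\overline\n$.
\item For some $x\in\n_k$, the map $\ad x$ is injective on $\sum_{j<-k}\g_j$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:cent}, (1) implies (2), and (2) clearly implies (3). Let $x$ be as in (3), and let $y\in\overline\n$ be orthogonal to $[\p,x]+\n_k$. Since $y\perp\n_k$, we have $y\in\sum_{j<-k}\g_j$, and so $[x,y]\in\overline\n$. Since $y\perp[\p,x]$, we have $[x,y]\in\p^\perp=\n$. Hence $[x,y]=0$ and $y=0$.

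Thus $[\p,x]+\n_k=\n$. This says that the action map $P\times\n_k\to\n$ has surjective differential at $(1,x)$. Its image is therefore dense and meets the open $P$-orbit. So $\n_k$ meets that orbit.
\end{proof}

The element in (3) need not be a Richardson element. This gives the following test.

\begin{lm}\label{lm:tds}
Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple with $h\in\h$. Suppose that $\alpha(h)>0$ for every root $\alpha$ of degree greater than $k$, and that some $P$-conjugate of $e$ lies in $\n_k$. Then $\p$ is $k$-nice.
\end{lm}

\begin{proof}
The centralizer $\g^e$ lies in the sum of the eigenspaces of $\ad h$ with nonnegative eigenvalues. By hypothesis this sum lies in $\sum_{j\ge-k}\g_j$. The latter space is $P$-stable, so it contains the centralizer of every $P$-conjugate of $e$. Now apply Theorem~\ref{th:inj}(3).
\end{proof}

A \emph{Jacobson--Morozov} parabolic subalgebra is the sum of the nonnegative eigenspaces of $\ad h$ for some $\mathfrak{sl}_2$-triple $\{e,h,f\}$. It is nice if the triple is even \cite[Lemma 2.3]{BW}.

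\begin{cor}\label{cor:JM}
Every Jacobson--Morozov parabolic subalgebra is $2$-nice.
\end{cor}

\begin{proof}
Take $h$ dominant. Then $u_i=\min\{1,\alpha_i(h)\}$. So roots with $\alpha(h)=2$ have degree $1$ or $2$, and roots of positive degree have $\alpha(h)>0$. Apply Lemma~\ref{lm:tds}.
\end{proof}

\section{Estimates for Jordan forms}
In this section $\g$ is classical. Congruences are modulo $2$. We write $V_{[i,j]}$, $V_{\le t}$, and so on, for the corresponding sums of blocks. For a sequence $a$ we put $|a|=\sum a_i$ and $a^{(q)}_i=\min\{a_i,q\}$. We also put $N_q=|n^{(q)}|$.

For a nilpotent endomorphism $x$ with Jordan block sizes $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros, let $s_q(x)=\lambda_1+\dots+\lambda_q$. This is a concave nondecreasing function of $q\ge0$. It equals the largest dimension of a $\CC[x]$-submodule with $q$ generators. In particular, $s_q(x)\ge c$ is an open condition on nilpotent $x$. The following bound is standard.

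\begin{lm}\label{lm:upper}
Let $A$ be an endomorphism of $U=\bigoplus U_i$ with $AU_i\subset U_{>i}$. Then $s_q(A)\le\sum_i\min\{\dim U_i,q\}$.
\end{lm}

\begin{proof}
Let $F$ be a submodule with $q$ generators. Its submodule $F\cap U_{\ge i}$ also has $q$ generators. The quotient $(F\cap U_{\ge i})/(F\cap U_{>i})$ is killed by $A$, so its dimension is at most $q$. It also embeds in $U_i$.
\end{proof}

Let $\sigma_q$ and $\tau_q$ be the maxima of $s_q$ on $\n_k$ and on $\n$. Then
\[
\sigma_q\le\tau_q\le N_q.
\]
A generic element of $\n_k$ attains all the $\sigma_q$ at once, so $\sigma_q$ is concave and nondecreasing in $q$. Likewise every Richardson element attains all the $\tau_q$. Call $q\ge1$ a \emph{corner} if $\lambda_q>\lambda_{q+1}$ for a Richardson element. Odd Jordan block sizes have even multiplicity in $\mathfrak{sp}_N$, and even ones have even multiplicity in $\mathfrak{so}_N$. Hence at a corner
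\begin{equation}\label{eq:parity}
\tau_q\equiv0\ \text{ in }\mathfrak{sp}_N,\qquad \tau_q\equiv q\ \text{ in }\mathfrak{so}_N.
\end{equation}

\begin{lm}\label{lm:corner}
If $\sigma_q\ge\tau_q$ at every corner $q$, then $\p$ is $k$-nice.
\end{lm}

\begin{proof}
The function $\tau$ is linear from $0$ to the first corner and between consecutive corners. It is constant after the last corner. By concavity and monotonicity, $\sigma=\tau$. So a generic $x\in\n_k$ has the Jordan form of a Richardson element. The dimension of $\g^x$ depends only on the Jordan form \cite[\S6.1]{CM}, so it equals $\dim\m$.
\end{proof}

The obstructions to $k$-niceness come from the next lemma.

\begin{lm}\label{lm:cut}
Let $x\in\n_k$.
\begin{enumerate}
\item If $W=[t+1,t+k]$ is a window, $i\le t$ and $n_i>n(W)$, then $x$ kills a nonzero vector of $V_{[i,t]}$.
\item If the map $V_{\le t}\to V/V_{\le t}$ induced by $x$ has rank at most $q$, then $V_{\le t}$ contains an $x$-stable subspace of dimension at least $\sum_{i\le t}\max\{n_i-q,0\}$.
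\end{enumerate}
\end{lm}

\begin{proof}
(1) The element $x$ maps $V_{[i,t]}$ into $V_{[i+1,t+k]}$, whose dimension is smaller by $n_i-n(W)$.

(2) Put $U=V_{\le t}$ and write $x|_U=A+C$, with $A:U\to U$ and $C:U\to V_{>t}$. Let $E=\bigcap_{j\ge0}\ker CA^j$ (the unobservable subspace of linear control theory). It is $A$-stable and $x=A$ on it, so it is $x$-stable. Its annihilator in $U^*$ is generated under $A^*$ by the image of $C^*$, so it has $q$ generators. By Lemma~\ref{lm:upper},
\[
\dim U/E\le s_q(A^*)=s_q(A)\le\sum_{i\le t}\min\{n_i,q\}.\qedhere
\]
\end{proof}

We turn to lower bounds for $\sigma_q$. Given a sequence $a$, let $B$ be a set with $a_i$ elements of degree $i$ for each $i$. An \emph{arrow} is a pair $b\to c$ in $B$ with $1\le\deg c-\deg b\le k$. A \emph{diagram} for $a$ is a set of arrows with distinct tails and distinct heads; compare the line diagrams of \cite{BHRR,Ba}. A diagram with $\rho$ arrows divides $B$ into $|a|-\rho$ paths.

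\begin{lm}\label{lm:hall}
A $k$-unimodal sequence $a$ has a diagram with at most $\max_i a_i$ paths.
\end{lm}

\begin{proof}
For a nonempty $X\subset B$, let $\partial X$ be the set of heads of all arrows with tail in $X$. By the deficiency form of Hall's theorem \cite[\S1.3]{LP}, it suffices to show that $|X|-|\partial X|\le\max a_i$.

Divide the degrees occurring in $X$ into maximal runs in which successive degrees differ by at most $k$. Let the $s$-th run begin at $i_s$ and end at $t_s$, for $1\le s\le l$. Then $t_s+k<i_{s+1}$, and $\partial X$ consists of all elements with degree in one of the disjoint intervals $[i_s+1,t_s+k]$. With $W_s=[t_s+1,t_s+k]$ we get
\[
|X|-|\partial X|\le\sum_{s=1}^{l}a_{i_s}-\sum_{s=1}^{l-1}a(W_s).
\]
Choose $s_0$ with $a_{i_{s_0}}$ maximal. By $k$-unimodality, $a(W_s)\ge a_{i_s}$ for $s<s_0$, and $a(W_s)\ge a_{i_{s+1}}$ for $s_0\le s<l$. So the right side is at most $a_{i_{s_0}}$.
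\end{proof}

\begin{lm}\label{lm:trunc}
Let $a$ be $k$-unimodal.
\begin{enumerate}
\item Each $a^{(q)}$ is $k$-unimodal.
\item Suppose that $\max_j a_j\le q$, that $a_i\ge1$, and that every window containing $i$ has weight greater than $q$. Then $a$ stays $k$-unimodal when $a_i$ is lowered by one.
\end{enumerate}
\end{lm}

\begin{proof}
In both cases no entry increases, and all new entries are at most $q$. Each window either keeps its weight or has new weight at least $q$.
\end{proof}

A diagram gives an element of $\mathfrak{sl}(V)$, which in general does not respect a form. The next lemma lets us pass to one that does. The condition in part (2) is a case of the odd cycle condition of \cite{FHM}. A matrix is \emph{supported} on a graph if its entry $(b,c)$ vanishes whenever $b$ and $c$ are not adjacent.

\begin{lm}\label{lm:match}
Let $\Gamma$ be a finite graph, with loops allowed and counted as odd cycles. Let $\pi$ be an injective map from a set of $\rho$ vertices into the vertex set, such that $\pi(b)$ is always adjacent to $b$.
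\begin{enumerate}
\item Some symmetric matrix supported on $\Gamma$ has rank at least $\rho$.
\item If a set $K$ of pairwise adjacent vertices meets every odd cycle, then some skew-symmetric matrix supported on $\Gamma$ has rank at least $\rho-1$.
\end{enumerate}
\end{lm}

\begin{proof}
The map $\pi$ decomposes into disjoint paths and cycles, with $\rho$ steps in all. A path with $j$ steps contains disjoint edges covering at least $j$ vertices, and an even cycle is covered by disjoint edges. So there is a disjoint union of edges and odd cycles covering at least $\rho$ vertices. Its adjacency matrix is nonsingular, which proves (1).

In (2), any two of these odd cycles are joined by an edge within $K$. After removing the ends of this edge, what remains of each cycle is a path with an even number of vertices. So the two cycles together are covered by disjoint edges. Pairing off the odd cycles leaves at most one, in which we lose one vertex. We obtain disjoint edges covering at least $\rho-1$ vertices. Put a nonzero skew-symmetric $2\times2$ block on each.
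\end{proof}

\begin{prop}\label{prop:form}
Let $a$ be palindromic with $0\le a_i\le n_i$, and suppose that $a$ has a diagram with at most $q$ paths. Assume that $\g=\mathfrak{sp}_N$ and $|a|\equiv0$, or that $\g=\mathfrak{so}_N$ and $|a|\equiv q$. Then $\sigma_q\ge|a|$.
\end{prop}

\begin{proof}
Choose a nondegenerate graded subspace $V'\subset V$ with $\dim V'_i=a_i$. It has a homogeneous basis $B$ with an involution $b\mapsto b^*$ such that $(b,c)\ne0$ exactly when $c=b^*$. Write $b\otimes c$ for the map $v\mapsto(c,v)b$, which has degree $\deg b+\deg c$. Let $\Gamma$ be the graph on $B$ that joins $b$ and $c$ when all homogeneous components of $b\otimes c$ have degree in $[1,k]$.

Let $Y$ be a matrix supported on $\Gamma$, symmetric for $\mathfrak{sp}_N$ and skew-symmetric for $\mathfrak{so}_N$. Then $x=\sum Y_{bc}\,b\otimes c$ lies in $\n_k$ and preserves $V'$, and $x|_{V'}$ has the rank of $Y$. If this rank is at least $|B|-q$, then $V'$ has $q$ generators and $s_q(x)\ge|B|$. It remains to find such a $Y$.

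For each arrow $b\to c$ of the diagram, $b^*$ is adjacent to $c$. Setting $\pi(b^*)=c$ gives a map as in Lemma~\ref{lm:match}, with $\rho\ge|B|-q$. Part (1) of that lemma settles the symplectic case.

In the orthogonal case, the vertices with $0<\deg b\le k/2$ form a set $K$ of pairwise adjacent vertices. No edge or loop has both ends of degree at most $0$, or both ends of degree greater than $k/2$. So the complement of $K$ is bipartite, and part (2) gives $Y$ of rank at least $|B|-q-1$. Both the rank of $Y$ and $|B|-q$ are even, so the rank is at least $|B|-q$.
\end{proof}

When $r$ is even we also need a nondegenerate subspace of odd dimension. Such a subspace cannot be graded.

\begin{prop}\label{prop:even}
Let $\g=\mathfrak{so}_N$, with $r$ even, $q$ odd and $k\ge2$. Suppose that $a=n^{(q)}$ is $k$-unimodal and that $a(W)>q$ for every central window $W$. Then $\sigma_q\ge N_q-1$.
\end{prop}

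\begin{proof}
Choose $B$ for $a$ as in the previous proof. Fix $v\in B$ of degree $-\frac12$ and put $B_0=B\setminus\{v^*\}$. By Lemmas~\ref{lm:trunc}(2) and \ref{lm:hall}, there is a diagram on $B_0$ with at most $q$ paths. We claim that it can be chosen so that
\begin{equation}\label{eq:arrows}
v\to c\ \Longrightarrow\ \tfrac32\le\deg c\le k-\tfrac12,\qquad
b\to v\ \Longrightarrow\ \tfrac32\le-\deg b\le k-\tfrac12.
\end{equation}

The set $B_0$ has more elements of degree $-\frac12$ than of degree $\frac12$. So one of the former has no arrow into degree $\frac12$. After permuting the elements of degree $-\frac12$, we may assume that it is $v$. This gives the first implication.

The second fails only if the diagram has an arrow $z\to v$ with $\deg z=-k-\frac12$. In that case the central window $[-k+\frac12,-\frac12]$ contains more than $q$ elements of $B_0$, so two of them lie on one path. Hence the diagram has an arrow $b\to c$ inside this window. Replace $z\to v$ and $b\to c$ by $z\to c$ and $b\to v$, both of which are arrows. Since $-k+\frac12\le\deg b\le-\frac32$, the second implication now holds and the first is unaffected.

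Now replace $v$ by $u=v+v^*$, in $B_0$ and in the diagram, and put $u^*=u$. We obtain a basis $B_1$ of a nondegenerate subspace, again with $(b,c)\neq0$ exactly when $c=b^*$. Define $\Gamma$ on $B_1$ by the same rule as before. The neighbours of $u$ are the homogeneous vertices with degree in $[\frac32,k-\frac12]$. By \eqref{eq:arrows}, $b^*$ is still adjacent to $c$ for every arrow $b\to c$ of the diagram. The complement of $K$ is still bipartite, if we place $u$ with the vertices of negative degree. Since $|B_1|=N_q-1\equiv q$, the previous proof applies to $B_1$.
\end{proof}

\section{The proofs of the main theorems}

\subsection{The case of type A}
Suppose that the window $W=[t+1,t+k]$ lies between $i$ and $j$, where $i<j$, and that $n(W)<\min\{n_i,n_j\}$. Let $x\in\n_k$. By Lemma~\ref{lm:cut}(1), $x$ kills a nonzero $v\in V_{[i,t]}$. The same count for the transpose gives a nonzero linear form $\phi$, supported on $V_{[t+k+1,j]}$, with $\phi\circ x=0$. The map $z\mapsto\phi(z)v$ is a nonzero element of $\overline\n$ that commutes with $x$. By Theorem~\ref{th:inj}, $\p$ is not $k$-nice.

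Conversely, let $n$ be $k$-unimodal. By Lemmas~\ref{lm:trunc}(1) and \ref{lm:hall}, $n^{(q)}$ has a diagram with at most $q$ paths. Realize it on part of a homogeneous basis of $V$. Let $x$ send $b$ to $c$ for each arrow $b\to c$ of the diagram, and kill the other basis vectors. Then $x\in\n_k$ and $s_q(x)\ge N_q$. So $\sigma_q\ge\tau_q$ for all $q$, and Lemma~\ref{lm:corner} proves Theorem~\ref{th:A}.\qed

\subsection{The case of type C}
Suppose that a window $W=[t+1,t+k]$ violates $k$-unimodality. Then so does $-W$, so we may assume that $t<0$. By Lemma~\ref{lm:cut}(1), each $x\in\n_k$ kills a nonzero $v\in V_{\le t}$. Then $v\otimes v$ is a nonzero element of $\overline\n\cap\g^x$, and $\p$ is not $k$-nice.

Conversely, let $n$ be $k$-unimodal and let $q$ be a corner. Put $a=n^{(q)}$, which is $k$-unimodal. If $N_q$ is even, Lemma~\ref{lm:hall} and Proposition~\ref{prop:form} give $\sigma_q\ge N_q\ge\tau_q$.

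If $N_q$ is odd, then $r$ is odd and $a_0$ is odd. As $n_0$ is even, $a_0=q$. Since $k\ge2$, every window containing $0$ has weight $a(W)>q$. By Lemma~\ref{lm:trunc}(2) we may lower $a_0$ by one and then argue as before. We obtain $\sigma_q\ge N_q-1$, while $\tau_q\le N_q-1$ by \eqref{eq:parity}. Lemma~\ref{lm:corner} proves Theorem~\ref{th:C}.\qed

\subsection{The case of types B and D}
We begin with the necessity of the conditions in Theorem~\ref{th:BD}. Let $x\in\n_k$ be a Richardson element. If $v,v'$ span an $x$-stable plane, then $v\otimes v'-v'\otimes v\in\g$ commutes with $x$, because $x$ has trace zero on the plane. By \eqref{eq:cent} we conclude:
\begin{equation}\label{eq:plane}
\text{no $x$-stable plane has a basis $v\in V_{\le i}$, $v'\in V_{\le j}$ with $i+j<0$.}
\end{equation}
In particular, every $x$-stable subspace of $V_{<0}$ has dimension at most one.

\smallskip
\emph{Necessity of} (i). Suppose that $W=[t+1,t+k]$ violates the $k$-unimodality of $n'$. By symmetry we may assume that $t<0$. Put $w=n'(W)$ and choose $i\le t$ with $n'_i>w$. Lowered entries are maximal in $n'$, so none lies in $W$. Thus $w=n(W)$.

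The map $V_{\le t}\to V/V_{\le t}$ induced by $x$ has rank at most $w$. By Lemma~\ref{lm:cut}(2) and \eqref{eq:plane}, we have $n_i=w+1$, and $n_l\le w$ for all other $l\le t$. Clearly $n_l\le w$ for $l\in W$ too. Lemma~\ref{lm:cut}(1) gives a nonzero $v\in V_{[i,t]}\cap\ker x$.

Suppose that $n_l>w$ for some $l$ with $t+k<l\le0$. Then $l$ lies to the left of $-W=[-t-k,-t-1]$, and Lemma~\ref{lm:cut}(1) gives a nonzero $v'\in V_{[l,-t-k-1]}\cap\ker x$. The vectors $v$ and $v'$ are independent, which contradicts \eqref{eq:plane}.

It follows that $M=w+1$ occurs exactly twice, at $\pm i$. Since $n'_i>w$, it was not lowered, so $M\equiv N$. Every sequence is $r$-unimodal and $\n_r=\n$. So Lemma~\ref{lm:hall} and Proposition~\ref{prop:form}, applied to $a=n$ with $r$ in place of $k$, give $\tau_M=N$. Hence $\dim\ker x\le M$. On the other hand $xV_{\ge-i}\subset V_{>-i}$, so $\ker x\cap V_{\ge-i}$ has dimension at least $M$. This space does not contain $v$, a contradiction.

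\smallskip
\emph{Necessity of} (ii). Let $W$ be central, with $w=n(W)\not\equiv N$, and suppose that more than two blocks have length $w$. By symmetry we may assume that
\[
W=[-c,d],\qquad c\ge d\ge-\tfrac12,\qquad c+d+1=k.
\]
Since $k\ge2$, all blocks in $W\cup-W=[-c,c]$ are shorter than $w$. So $n_i=w$ for at least two indices $i<-c$.

Put $U=V_{\le-d-1}\subset V_{<0}$. The map $U\to V/U$ induced by $x$ takes values in $V_{[-d,c]}$, which has dimension $w$. Consider its component in $V_{[d+1,c]}$. This component vanishes on $V_{<-c}$. On $Z=V_{[-c,-d-1]}$ it is the map $Z\to Z^*$ given by the alternating form $(xz,z')$. Now
\[
\dim Z=w-\dim V_{[-d,d]}\equiv w-N
\]
is odd, where $V_{[-d,d]}=0$ if $d=-\frac12$. So the component is not surjective, and $U\to V/U$ has rank at most $w-1$. By Lemma~\ref{lm:cut}(2), $U$ contains an $x$-stable subspace of dimension at least two. This contradicts \eqref{eq:plane}.

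\smallskip
\emph{Sufficiency.} Assume (i) and (ii). Put $m=n_0$ if $r$ is odd and $m=0$ otherwise, so that $m\equiv N$ and $N_q\equiv\min\{m,q\}$. Call $q\ge0$ \emph{regular} if $N_q\equiv q$. This holds exactly when $q\le m$ or $q\equiv N$.

We first show that $\sigma_q=N_q$ for regular $q$. By Proposition~\ref{prop:form}, it suffices to find a diagram for $n^{(q)}$ with at most $q$ paths. If $n'=n$ or $q<M$, then $n^{(q)}=(n')^{(q)}$ is $k$-unimodal and Lemma~\ref{lm:hall} applies. Otherwise $M$ is not regular, so $q\ge M+1$ and $n^{(q)}=n$. In this case take a diagram for $n'$ with at most $M-1$ paths, and add the two missing elements as paths of their own.

Now suppose that $q$ is not regular. If $q$ is a corner, then $\tau_q\le N_q-1$ by \eqref{eq:parity}. By Lemma~\ref{lm:corner} it remains to prove that $\sigma_q\ge N_q-1$. Let $\mu$ be the number of blocks of length $q$. Both $q-1$ and $q+1$ are regular, so concavity gives
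\[
2\sigma_q\ge N_{q-1}+N_{q+1}=2N_q-\mu.
\]
This suffices if $\mu\le2$.

Let $\mu>2$. Then $n'=n$ or $q<M$, so $a=n^{(q)}$ is $k$-unimodal. We claim that $a(W)>q$ for every central window $W$. If $a_i=q$ for some $i\in W$, this follows from $k\ge2$. Otherwise $a(W)=n(W)$, and the symmetric interval $W\cup-W$ contains no block of length $q$. So there are such blocks on both sides of $W$, whence $a(W)\ge q$. Equality is excluded by (ii). This proves the claim.

If $r$ is even, Proposition~\ref{prop:even} now gives $\sigma_q\ge N_q-1$. If $r$ is odd, lower $a_0$ by one. The new sequence is palindromic, has sum $N_q-1\equiv q$, and is $k$-unimodal by Lemma~\ref{lm:trunc}(2). Lemma~\ref{lm:hall} and Proposition~\ref{prop:form} give the same inequality. This proves Theorem~\ref{th:BD}.\qed

\subsection{The exceptional cases}
We prove Theorem~\ref{th:exc} by means of Lemma~\ref{lm:tds}. Let $e_\alpha$ be the root vectors of a Chevalley basis and $U_\alpha$ the root subgroups. We describe $h\in\h$ by its values on the simple roots. Let $S$ be a linearly independent set of roots with $\alpha(h)=2$ for all $\alpha\in S$, and put $e_S=\sum_{\alpha\in S}e_\alpha$. In each of the following standard situations there is a triple $\{e_S,h,f\}$.

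\smallskip
(a) No two roots of $S$ differ by a root, and $h=\sum_{\alpha\in S}c_\alpha\alpha^\vee$. Here we take $f=\sum c_\alpha e_{-\alpha}$.

\smallskip
(b) The element $h$ is the weighted Dynkin diagram of a nilpotent orbit, and $[\g(0),e_S]=\g(2)$, where $\g(j)$ is the $j$-eigenspace of $\ad h$. Here $e_S$ lies in the open orbit of the centralizer of $h$ on $\g(2)$. So does the nilpositive element of any triple containing $h$, and hence the two are conjugate.

\smallskip
In (b), the space $[\h,e_S]$ already contains $e_\alpha$ for all $\alpha\in S$. We obtain the other root vectors of $\g(2)$ in steps written $\gamma\mapsto\beta$. Such a step means that $\gamma(h)=0$ and that $[e_\gamma,e_S]$ is a nonzero multiple of $e_\beta$, modulo the root vectors obtained earlier. Weighted Dynkin diagrams are taken from \cite[\S8.4]{CM}.

\medskip
\emph{Type $\mathrm G_2$.} Every set of nodes is the support of a weighted Dynkin diagram. So Corollary~\ref{cor:JM} applies to every parabolic subalgebra.

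\medskip
\emph{Type $\mathrm F_4$.} Corollary~\ref{cor:JM} leaves the four subalgebras $(0,0,1,1)$, $(1,1,1,0)$, $(0,1,1,1)$ and $(0,1,1,0)$. We write a root as its string of coefficients; $\alpha_1$ and $\alpha_2$ are long. The diagram $(2,2,0,2)$ belongs to the orbit $\mathrm F_4(a_1)$.
\[
\begin{array}{llll}
 & S & h & \text{verification}\\ \hline
S_1 & 0120,\ 0001,\ 1110 & (1,0,1,2) & \text{(a)}\\
S_2 & 1100,\ 0011,\ 0110,\ 1120 & (0,2,0,2) & \text{(a)}\\
S_3 & 1000,\ 0100,\ 0110,\ 0011 & (2,2,0,2) & \alpha_3\mapsto0120,\ -\alpha_3\mapsto0001\\
S_4 & 1000,\ 0110,\ 0001,\ 0011 & (2,2,0,2) & \alpha_3\mapsto0120,\ -\alpha_3\mapsto0100
\end{array}
\]
Each $h$ is positive on all positive roots that are not simple. Lemma~\ref{lm:tds}, applied with $S_1$ and $S_3$ respectively, shows that $(0,0,1,1)$ and $(1,1,1,0)$ are $2$-nice. Applied with $S_2$, it shows that $(0,1,1,0)$ is $3$-nice.

For $(0,1,1,1)$, apply the reflection in $\alpha_2$ to the triple of $S_4$. The new element $e$ has support $\{1100,0010,0001,0111\}$. The only positive roots on which the new $h$ is not positive are $0100$ and $0110$, of degrees $1$ and $2$. A nontrivial element of $U_{0001}$ adds the root $0011$ to the support of $e$. A suitable element of $U_{0100}$ then cancels $0111=0011+0100$ and adds only $0110$. The result lies in $\n_2$, so Lemma~\ref{lm:tds} applies.

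It remains to show that $(0,1,1,0)$ is not $2$-nice. As a module for $[\m,\m]=\mathfrak{sl}_2\times\mathfrak{sl}_2$, we have $\n_2=A\oplus A'\oplus(A\otimes A')$. The three summands have the roots
\[
\{0100,1100\},\qquad\{0010,0011\},\qquad\{0110,1110,0111,1111\}.
\]
Let $x\in\n_2$ be generic. Conjugating by the Levi subgroup, we make its first two components multiples of $e_{1100}$ and $e_{0011}$. By genericity the coefficient of $e_{0110}$ is then nonzero. The groups $U_{1000}$ and $U_{0001}$ fix the first two components, and we use them to remove $1110$ and $0111$ from the support. The remaining roots $1100$, $0011$, $0110$, $1111$ are all orthogonal to the long root $1120$. So $e_{-1120}\in\overline\n$ commutes with the conjugated element. By \eqref{eq:cent}, $x$ is not a Richardson element.

\medskip
\emph{Type $\mathrm E_6$.} Take vectors $\epsilon_1,\dots,\epsilon_6$ with $(\epsilon_i,\epsilon_j)=\delta_{ij}-\frac19$. The positive roots are
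\[
ij=\epsilon_j-\epsilon_i\ \ (i<j),\qquad ijl=\epsilon_i+\epsilon_j+\epsilon_l\ \ (i<j<l),\qquad\epsilon_1+\dots+\epsilon_6.
\]
The simple roots $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6;\alpha_2$ are $12,23,34,45,56;123$. We list values on them in this order, and write $H=(p_1p_2p_3p_4p_5;p_0)$. The diagram symmetry reverses the string $p=p_1\dots p_5$. The diagrams $(20202;0)$ and $(20202;2)$ belong to the orbits $\mathrm E_6(a_3)$ and $\mathrm D_5$.
{\small
\[
\begin{array}{llll}
 & S & h & \text{verification}\\ \hline
S_5 & 14,25,36,123 & (00200;2) & \text{(a)}\\
S_6 & 16,125,134 & (10001;2) & \text{(a)}\\
S_7 & 13,24,35,126,135 & (11111;-1) & \text{(a)}\\
S_8 & 13,24,35,46,34,123 & (20202;2) & 23\mapsto25,\ -23\mapsto12,\ -45\mapsto56\\
S_9 & 13,24,35,46,124,125 & (20202;0) & -123\mapsto34,\ 45\mapsto25,\ 123\mapsto134,\\
 & & & 23\mapsto135,\ -23\mapsto12,\ -45\mapsto56\\
S_{10} & 12,13,24,25,46,124 & (20202;0) & -123\mapsto34,\ 45\mapsto125,\ 23\mapsto134,\\
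 & & & 123\mapsto135,\ -23\mapsto35,\ -45\mapsto56
\end{array}
\]}%
In every row, the positive roots with $\alpha(h)\le0$ have height at most two, and hence degree at most two. The one exception is the root $25$ for $S_6$, whose degree is at most that of $16\in S_6$. So by Lemma~\ref{lm:tds}, $\p$ is $2$-nice whenever all roots in one of these sets have degree $1$ or $2$. There are three cases.

\smallskip
1) \emph{No two adjacent nodes are labelled $0$.} The roots $13,24,35,46,124$ have height two, so they have degree $1$ or $2$. If $p_0=p_2=p_3=p_4=1$, use $S_8$. Otherwise we may assume by symmetry that $p_0+p_3+p_4\le2$. This is the degree of $125$, and we use $S_9$.

\smallskip
2) \emph{Two adjacent nodes are labelled $0$, and $p_0=0$.} If $p_3=1$, we may assume that $p_4=p_5=0$. Then $S_7$ applies unless $H=(00100;0)$, which is covered by Corollary~\ref{cor:JM}. If $p_3=0$ and $p_2=p_4=1$, then $S_7$ applies again. Otherwise we may assume that $p_3=p_4=0$. These eight subalgebras, $(u_1,0,u_3,0,0,u_6)$ in the Bourbaki order, are nice by the table in \cite[\S1.2]{BW}.

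\smallskip
3) \emph{Two adjacent nodes are labelled $0$, and $p_0=1$.} If $p$ contains neither $000$ nor $111$, use $S_5$. If $p=00000$, use Corollary~\ref{cor:JM}. For any other $p$ containing $000$, use $S_6$.

Up to symmetry, only $H=(11100;1)$ is left. Apply the reflection in $34$ to the triple of $S_{10}$. The new element $e$ has support $\{12,23,123,14,25,36\}$, in which only $14$ has degree greater than $2$. The positive roots on which the new $h$ is not positive are $34,24,35,124$, all of degree at most $2$. A nontrivial element of $U_{12}$ adds $13$ and $15$ to the support of $e$. A suitable element of $U_{45}$ cancels $15=14+45$ and changes nothing else. Finally, a suitable element of $U_{34}$ cancels $14=13+34$ and adds only $24$ and $124$. The result lies in $\n_2$, so Lemma~\ref{lm:tds} applies. This proves Theorem~\ref{th:exc}.\qed

\section{Examples}

\begin{ex}\label{ex:A}
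In type A let $n=(a,1,\dots,1,a)$, with $a\ge2$ and with $s\ge1$ entries equal to $1$. The Richardson element of \cite{BHRR,Ba} has a nonzero component of degree $s+1$. By Theorem~\ref{th:A} the depth is $\min\{a,s+1\}$. So the depth is unbounded in general, but for $a=2$ it equals $2$ for every $s$.
\end{ex}

\begin{ex}
The sequence $n=(3,1,1,2,1,1,3)$ is $3$-unimodal but not $2$-unimodal. It has depth $3$ in $\mathfrak{sl}_{12}$ and in $\mathfrak{sp}_{12}$. In $\mathfrak{so}_{12}$, the sequence $n'=(2,1,1,2,1,1,2)$ is $2$-unimodal. For $k=2$ the central windows have weight $3$, a length that occurs only twice. So there the depth is $2$.
\end{ex}

\begin{ex}
The sequence $n=(2,2,1,1,1,2,2)$ has depth $2$ in $\mathfrak{sl}_{11}$. In $\mathfrak{so}_{11}$, condition (ii) fails for $k=2$, because the central windows have weight $2$ and four blocks have that length. Both conditions hold for $k=3$, so there the depth is $3$.
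\end{ex}

\end{document}
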